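\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{sums}{Theorem on sums}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\title{The fully nonlinear Loewner-Nirenberg problem:\\ a short proof of the Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Duncan \& Nguyen's classification of the positive viscosity solutions to
\[
f(\lambda(-A_w))=\tfrac12,\quad \lambda(-A_w)\in\Gamma\quad\text{in }\R^n_+,\qquad w=0\quad\text{on }\partial\R^n_+,
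\]
and we remove its concavity hypothesis. The quotient $w/x_n$ is at least $1$ and tends to $1$ at the boundary. A single comparison with its reflection in a hemisphere then shows that it depends only on $x_n$, with no use of regularity theory. Every non-hyperbolic solution is a dilate of one profile, given by quadrature. For non-homogeneous $f$, we prove the symmetry under a condition on rays which the original proof uses but does not state. We make no claim when that condition fails.
\end{abstract}

\tableofcontents

\section{Introduction}

Liouville theorems on the half-space $\R^n_+=\{x_n>0\}$ help to decide which boundary estimates can hold on general domains. For the fully nonlinear Loewner-Nirenberg problem, such a theorem was found by Duncan \& Nguyen \cite{DN}, with no assumption at infinity. Their proof combines barriers, Savin's small perturbation theorem \cite{Sav07}, Schauder estimates and moving spheres centred in the lower half-space. It ends with a shooting and compactness argument for an ODE. In this paper we give a proof whose only tools are conformal invariance and the theorem on sums for viscosity solutions.

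\medskip

Let $n\geq3$. For a positive function $w$, the Schouten tensor of $g_w=w^{-2}|dx|^2$ is
\[
A_w=w\nabla^2w-\tfrac12|\nabla w|^2I,
\]
and $\lambda(\cdot)$ denotes eigenvalues. We consider the problem
\begin{equation}\label{P}
\begin{cases}
f(\lambda(-A_w))=\frac12,\quad\lambda(-A_w)\in\Gamma&\text{in }\R^n_+,\\
w=0&\text{on }\partial\R^n_+.
\end{cases}
\end{equation}
With $e=(1,\dots,1)$, $\Gamma_n^+=\{\lambda:\lambda_i>0\text{ for all }i\}$ and $\Gamma_1^+=\{\lambda:\sum\lambda_i>0\}$, the standard assumptions are:
\begin{align}
&\Gamma\text{ is an open convex symmetric cone with vertex at }0,\quad\Gamma_n^+\subseteq\Gamma\subseteq\Gamma_1^+,\label{cone}\\
&f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)\text{ is symmetric and homogeneous of degree one},\label{hom}\\
&f>0\text{ and }f_{\lambda_i}>0\text{ in }\Gamma,\quad f=0\text{ on }\partial\Gamma,\quad f(e)=1.\label{ell}
\end{align}
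Under these assumptions $x_n$ solves \eqref{P}, and gives the hyperbolic metric. Whether there are other solutions depends on the constant $\mu_\Gamma^+\in[0,n-1]$ of Li \& Nguyen \cite{LN14}, defined by $(-\mu_\Gamma^+,1,\dots,1)\in\partial\Gamma$.

The first result is \cite[Theorem 1.1]{DN}, here without any concavity assumption.

\begin{thm}\label{B}
Assume \eqref{cone}--\eqref{ell} and $\mu_\Gamma^+\leq1$. Then \eqref{P} has solutions $w^{(a)}(x_n)$, $a\geq0$, smooth up to the boundary, such that:
\begin{enumerate}
\item $w^{(0)}(x_n)=x_n$;
\item $w^{(a)}(1)=1+a$;
\item $(w^{(a)})'\geq1$ and $(w^{(a)})'(0)=1$;
\item $(w^{(a)})''\geq0$;
\item $w^{(a)}(x_n)$ is strictly increasing in $a$ for each $x_n>0$;
\item $g_{w^{(a)}}$ is locally complete near $\partial\R^n_+$, and is incomplete on $\R^n_+$ if $a>0$.
\end{enumerate}
\end{thm}

Local completeness means that a geodesic which stays in a bounded neighbourhood of a boundary point can be extended indefinitely.

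For the symmetry of solutions, \eqref{cone} and \eqref{hom} can be relaxed to
\begin{align}
&\Gamma\text{ is open and symmetric},\quad\Gamma+\Gamma_n^+\subseteq\Gamma,\tag{\ref{cone}$'$}\label{cone'}\\
&f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)\text{ is symmetric},\tag{\ref{hom}$'$}\label{hom'}
\end{align}
together with the following \emph{ray condition}, which holds in particular under \eqref{cone} and \eqref{hom}:
\begin{equation}\tag{R}\label{ray}
\lambda\in\Gamma,\ \ f(\lambda)\geq\tfrac12,\ \ s>1\quad\Longrightarrow\quad s\lambda\in\Gamma,\ \ f(s\lambda)>\tfrac12.
\end{equation}
The main result is the classification in \cite[Theorem 1.3]{DN}.

\begin{thm}\label{A}
Assume \eqref{cone'}, \eqref{hom'}, \eqref{ell} and \eqref{ray}. Let $w\in C^0(\overline{\R^n_+})$ be positive in $\R^n_+$ and solve \eqref{P} in the viscosity sense. Then $w$ is a function of $x_n$ alone. If \eqref{cone} and \eqref{hom} hold, then $w$ is smooth, and:
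\begin{enumerate}
\item if $\mu_\Gamma^+>1$, then $w=x_n$;
\item if $\mu_\Gamma^+\leq1$, then $w=w^{(a)}$ for some $a\geq0$. Hence $x_n$ is the smallest solution, and the only one for which $g_w$ is complete.
\end{enumerate}
\end{thm}

\begin{rmk}\label{scope}
The classification in Theorem \ref{A} is stronger than that of \cite{DN}, where a weak form of concavity is also assumed. The first assertion, on the other hand, is stated in \cite{DN} without \eqref{ray}, and we do not prove it in that generality. Nor does the argument of \cite{DN}, which uses the homogeneity of $f$ to verify the inequality in \eqref{ray}, and relies on a comparison principle that is false under \eqref{cone'}, \eqref{hom'} and \eqref{ell} alone. See Appendix \ref{app}.
\end{rmk}

The counterexamples to local boundary estimates in \cite[Theorem 1.5]{DN} also follow at once from our construction.

\begin{cor}\label{D}
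In the setting of Theorem \ref{B}, for each $\ep>0$, both $w^{(a)}$ and $(w^{(a)})'$ tend to $+\infty$ uniformly on $[\ep,\infty)$ as $a\to\infty$.
\end{cor}

Let us describe the proof. Duncan \& Nguyen identify three obstacles to using spheres centred on $\partial\R^n_+$: starting the procedure, the failure of the Hopf lemma, and touching at infinity. These disappear when the comparison principle is stated for quotients. Inversion in such a sphere is an isometry of the hyperbolic metric, so it acts on $v=w/x_n$ simply by composition. Inside the hemisphere, $v$ tends to $1$ on the flat boundary. Its reflection is at least $1$ everywhere, even near the centre, which is the image of infinity. So $v$ lies below its reflection, and no sphere has to be moved.

For the ODE we construct one solution and dilate it. A touching argument identifies $w$ with one of the dilates, and this also proves that $w$ is smooth.

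\medskip

Most of the ingredients come from earlier work. Comparison with the hyperbolic metrics on balls and their exteriors goes back to Loewner \& Nirenberg \cite{LN74}, and was used for fully nonlinear equations by Gonz\'alez, Li \& Nguyen \cite{GLN18}. Our comparison principle is a version of \cite[Proposition 2.2]{GLN18}, which rests on the work of Li, Nguyen \& Wang \cite{LNW18}; we prove it by the standard doubling of variables \cite{CIL92}. Inversions centred on the boundary of a half-space were used by Li \& Zhu \cite{LZ95} and Li \& Zhang \cite{LZ03}. Comparing a viscosity solution with its Kelvin transform is an idea used in \cite{Li09,LNW18}, and was applied to \eqref{P} in \cite{DN}. The first integral of the ODE is that of \cite[Proposition 3.8]{DN}. The scalar curvature case of Theorem \ref{A} was known earlier, see Han \& Shen \cite{HS20}. Our contribution is the quotient argument of Lemma \ref{reflect} and the use of dilations in Section \ref{s3}.

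\medskip

Section \ref{s2} reduces \eqref{P} to one dimension. Section \ref{s3} solves the ODE and proves the results stated above. Appendix \ref{app} supports Remark \ref{scope} and is not used in the proofs.

\section{$C^0$ bounds and symmetry}\label{s2}

Throughout this section we assume \eqref{cone'}, \eqref{hom'}, \eqref{ell} and \eqref{ray}, and $w$ is as in Theorem \ref{A}. We prove:

\begin{prop}\label{sym}
There is a constant $c>0$ with $\frac{c^2}{2}e\in\Gamma$ and $f(\frac{c^2}{2}e)=\frac12$. The quotient $w/(cx_n)$ is a non-decreasing function of $x_n$ alone, and tends to $1$ as $x_n\to0$.
\end{prop}

When $f$ is homogeneous of degree one, $c=1$.

\subsection{The comparison principle}

Define two sets of symmetric $n\times n$ matrices:
\[
\cF=\{S:\lambda(S)\in\Gamma,\ f(\lambda(S))\geq\tfrac12\},\qquad
\cU=\{S:\lambda(S)\in\Gamma,\ f(\lambda(S))>\tfrac12\}.
\]
The set $\cU$ is open, and $\cF$ is closed because $f=0$ on $\partial\Gamma$. By \eqref{cone'} and \eqref{ell}, both are preserved by adding a non-negative matrix. Hence \eqref{ray} gives
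\begin{equation}\label{key}
S_2\in\cF,\quad s>1,\quad S_1\geq sS_2\quad\Longrightarrow\quad S_1\in\cU.
\end{equation}
In this notation, the definition of viscosity solutions in \cite{Li09,DN} reads as follows.

\begin{defn}
A positive continuous function is a \emph{supersolution} if $-A_\psi(x)\in\cF$ whenever $\psi\in C^2$ touches it from below at $x$. It is a \emph{subsolution} if $-A_\psi(x)\notin\cU$ whenever $\psi\in C^2$ touches it from above at $x$. It is a \emph{solution} if it is both.
\end{defn}

Classical solutions are solutions in this sense. We use the following special case of \cite[Theorem 3.2]{CIL92}.

\begin{sums}
Let $u_1,u_2$ be continuous on an open subset of $\R^n$, and let $j>0$. Suppose that $u_1(x)-u_2(y)-\frac j2|x-y|^2$ has a local maximum at $(\hat x,\hat y)$, and put $q=j(\hat x-\hat y)$. Then there are symmetric matrices $X\leq Y$ with
\[
(q,X)\in\overline J^{2,+}u_1(\hat x),\qquad(q,Y)\in\overline J^{2,-}u_2(\hat y).
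\]
\end{sums}

The first inclusion means that $(\hat x,q,X)$ is a limit of triples $(x_k,\nabla\psi_k(x_k),\nabla^2\psi_k(x_k))$, where $\psi_k\in C^2$ touches $u_1$ from above at $x_k$. The second has the same meaning with touching from below.

\begin{lem}\label{cp}
Let $w_1$ be a subsolution and $w_2$ a supersolution in a bounded open set $\Omega$. If $\limsup_{x\to\xi}w_1(x)/w_2(x)\leq1$ for every $\xi\in\partial\Omega$, then $w_1\leq w_2$ in $\Omega$.
\end{lem}

\begin{proof}
Put $u_i=\ln w_i$, and suppose that $m=\sup_\Omega(u_1-u_2)>0$. By hypothesis, the supremum is attained on a compact subset of $\Omega$. Choose a compact set $Q\subset\Omega$ containing this subset in its interior, and let $(x_j,y_j)$ maximise $u_1(x)-u_2(y)-\frac j2|x-y|^2$ over $Q\times Q$. Then
\[
u_1(x_j)-u_2(y_j)\geq m+\tfrac j2|x_j-y_j|^2.
\]
So $|x_j-y_j|\to0$, and every limit point of $(x_j)$ maximises $u_1-u_2$. Fix $j$ so large that $x_j$ and $y_j$ are interior to $Q$, and take $q,X,Y$ from the theorem on sums. We have
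\[
-A_{e^\psi}=e^{2\psi}\big(\tfrac12|\nabla\psi|^2I-\nabla\psi\otimes\nabla\psi-\nabla^2\psi\big),
\]
and both $\cF$ and the complement of $\cU$ are closed. Therefore, with $N=\frac12|q|^2I-q\otimes q$,
\[
S_1:=w_1(x_j)^2(N-X)\notin\cU,\qquad S_2:=w_2(y_j)^2(N-Y)\in\cF.
\]
But $X\leq Y$ gives $S_1\geq sS_2$ with $s=w_1(x_j)^2/w_2(y_j)^2\geq e^{2m}>1$, contradicting \eqref{key}.
\end{proof}

\subsection{Barriers and $C^0$ bounds}

We first find $c$. Let $s_0=\inf\{s>0:sI\in\cF\}\leq1$, so that $s_0I\in\cF$. If $s_0=0$, then \eqref{ray} puts $0$ in the open set $\cU$, and \eqref{ray} again shows that $\cU$ contains every symmetric matrix. This is impossible, since the subsolution $w$ is touched from above somewhere by a paraboloid. So $s_0>0$, and $s_0I\notin\cU$ by minimality. We take $c=\sqrt{2s_0}$ and set
\[
v(x)=\frac{w(x)}{cx_n}.
\]
For $\xi\in\partial\R^n_+$ we write $B_R^+(\xi)=B_R(\xi)\cap\R^n_+$, and $e_n=(0,\dots,0,1)$.

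\begin{lem}\label{bounds}
We have $v\geq1$ in $\R^n_+$, and $v(x)\to1$ as $x$ tends to any point of $\partial\R^n_+$.
\end{lem}

\begin{proof}
For $\xi\in\partial\R^n_+$ and $k\in\R$, let $h_k(x)=cx_n+k|x-\xi|^2$. Then
\[
-A_{h_k}=\big(\tfrac12|ce_n+2k(x-\xi)|^2-2kh_k\big)I=\tfrac{c^2}{2}I,
\]
so $h_k$ and its translates are solutions wherever they are positive. Let $\ep>0$.

If $k<0$, then $h_k(\cdot-\ep e_n)$ is positive exactly on a ball whose closure lies in $\R^n_+$. Lemma \ref{cp} in this ball gives $h_k(\cdot-\ep e_n)\leq w$, and the inequality is trivial in the rest of $\R^n_+$. Letting $\ep\to0$ and $k\to0$, we obtain $w\geq cx_n$.

Next take $k=k(\xi)=\sup_{B_1^+(\xi)}w$. The function $h_k(\cdot+\ep e_n)$ is positive on the closure of $B_1^+(\xi)$, and is at least $k$ on the curved part of its boundary. On the flat part, $w=0$. So Lemma \ref{cp} gives $w\leq h_k(\cdot+\ep e_n)$ in $B_1^+(\xi)$. Letting $\ep\to0$,
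\[
w(\xi+te_n)\leq ct+k(\xi)t^2\quad\text{for }0<t<1.
\]
Since $k(\xi)$ is locally bounded in $\xi$, the lemma follows.
\end{proof}

\subsection{Symmetry via reflection in hemispheres}

\begin{lem}\label{reflect}
If $0<x_n<y_n$, then $v(x)\leq v(y)$.
\end{lem}

\begin{proof}
The line through $x$ and $y$ meets $\partial\R^n_+$ at a point $\xi$. Put $R^2=|x-\xi||y-\xi|$, and define
\[
z^*=\xi+\frac{R^2(z-\xi)}{|z-\xi|^2},\qquad w^*(z)=\frac{|z-\xi|^2}{R^2}\,w(z^*)\qquad\text{for }z\in\R^n_+.
\]
Then $x\in B_R^+(\xi)$ and $x^*=y$. The metric $g_{\psi^*}$ is the pull-back of $g_\psi$ under the inversion, so $A_{\psi^*}(z)$ and $A_\psi(z^*)$ have the same eigenvalues for every positive $\psi\in C^2$. The involution $\psi\mapsto\psi^*$ preserves touching from above and from below. Hence $w^*$ is a solution in $\R^n_+$.

Since $z_n^*=R^2z_n/|z-\xi|^2$, we have
\[
\frac{w(z)}{w^*(z)}=\frac{v(z)}{v(z^*)}.
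\]
This quotient equals $1$ on $\partial B_R(\xi)\cap\R^n_+$. By Lemma \ref{bounds} it is at most $v(z)$, which tends to $1$ at every other boundary point of $B_R^+(\xi)$, including $\xi$ and the points of the rim. Lemma \ref{cp} gives $w\leq w^*$ in $B_R^+(\xi)$. At $z=x$, this says that $v(x)\leq v(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sym}]
By continuity, Lemma \ref{reflect} also holds when $x_n=y_n$. Exchanging $x$ and $y$ then gives $v(x)=v(y)$. The remaining assertions are contained in Lemmas \ref{bounds} and \ref{reflect}.
\end{proof}

\section{ODE analysis and proofs of the main results}\label{s3}

From now on we assume \eqref{cone}--\eqref{ell}, so that $c=1$. We write $t=x_n$ and $\mu=\mu_\Gamma^+$.

\subsection{The profile and its dilates}

The function $s\mapsto f(s,1,\dots,1)$ maps $(-\mu,1]$ onto $(0,1]$ and has positive derivative. So the relation
\[
f(\varphi(p),1,\dots,1)=p^{-2}
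\]
defines a smooth decreasing bijection $\varphi:[1,\infty)\to(-\mu,1]$. Symmetry and Euler's identity give $f_{\lambda_1}(e)=1/n$, hence $\varphi'(1)=-2n$.

For $u=u(t)$, the eigenvalues of $-A_u$ are $\frac12(u')^2-uu''$, once, and $\frac12(u')^2$, repeated $n-1$ times. By homogeneity, a positive function $u$ therefore satisfies the equation in \eqref{P} provided that
\begin{equation}\label{ode}
u'\geq1,\qquad uu''=\tfrac12(u')^2\big(1-\varphi(u')\big).
\end{equation}

\begin{lem}\label{profile}
There are $T\in(0,\infty]$ and a solution $W\in C^\infty([0,T))$ to \eqref{ode} such that:
\begin{enumerate}
\item $W(0)=0$, $W'(0)=1$, and $W''>0$ on $(0,T)$;
\item $W(t)\to\infty$ and $W'(t)\to\infty$ as $t\to T$;
\item $T=\infty$ if and only if $\mu\leq1$;
\item $1/W$ is integrable near $T$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p>1$, define
\[
G(p)=\exp\int_2^p\frac{2\,ds}{s(1-\varphi(s))}.
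\]
Near $s=1$, the integrand is $\frac1{n(s-1)}$ plus a smooth function. So $G^n$ extends smoothly to $[1,\infty)$, vanishes at $1$, and has positive derivative everywhere. Moreover,
\[
\frac{d\ln G}{d\ln p}=\frac{2}{1-\varphi(p)}\ \searrow\ \frac2{1+\mu}\qquad\text{as }p\to\infty.
\]
Thus $G$ is an increasing bijection from $[1,\infty)$ onto $[0,\infty)$. Its inverse $P(z)=(G^n)^{-1}(z^n)$ is smooth on $[0,\infty)$. Since $G(2)=1$, it satisfies
\begin{equation}\label{growth}
P(z)\leq2z^{\frac{1+\mu}2}\quad\text{for }z\geq1,\qquad\lim_{z\to\infty}\frac{\ln P(z)}{\ln z}=\frac{1+\mu}2.
\end{equation}

Let $W$ be the maximal solution to $W'=P(W)$, $W(0)=0$. It increases to infinity on $[0,T)$, where $T=\int_0^\infty dz/P(z)$. Differentiating $G(W')=W$ for $t>0$ gives
\[
WW''=\frac{W'\,G(W')}{G'(W')}=\tfrac12(W')^2\big(1-\varphi(W')\big)>0.
\]
This proves \eqref{ode} and the first two properties. By \eqref{growth}, the integral defining $T$ diverges if $\mu\leq1$ and converges if $\mu>1$. Finally, the substitution $z=W(t)$ turns $dt/W$ into $dz/(zP(z))$, which is integrable at infinity by \eqref{growth}.
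\end{proof}

Put $\theta(t)=W(t)/t$, with $\theta(0)=1$. By the first two properties in Lemma \ref{profile},
\begin{equation}\label{theta}
\theta\text{ is a continuous, strictly increasing bijection from }[0,T)\text{ onto }[1,\infty).
\end{equation}
For $b\geq0$ and $t\geq0$ with $bt<T$, define
\[
W_b(t)=t\,\theta(bt).
\]
Thus $W_0(t)=t$, and $W_b(t)=W(bt)/b$ for $b>0$. Each $W_b$ solves \eqref{ode}.

\begin{rmk}
For $f=(\sigma_k/\binom nk)^{1/k}$ on the G{\aa}rding cone $\Gamma_k^+$, the function $G^n$ is a multiple of $p^{2k}-1$. After a dilation, the profile solves $(W')^{2k}=1+W^n$, and it exists for all time exactly when $k\geq n/2$.
\end{rmk}

\subsection{Proofs of Theorem \ref{B} and Corollary \ref{D}}

\begin{proof}[Proof of Theorem \ref{B}]
Here $T=\infty$. Set $w^{(a)}=W_b$ with $b=\theta^{-1}(1+a)$. Properties 1--5 are immediate from Lemma \ref{profile} and \eqref{theta}. On each strip $\{0<x_n\leq L\}$ we have $x_n\leq w^{(a)}\leq\theta(bL)x_n$. So $g_{w^{(a)}}$ is comparable there to the hyperbolic metric, which gives local completeness. If $a>0$, the ray $\{te_n:t\geq1\}$ has length $\int_1^\infty dt/W_b(t)=\int_b^\infty dt/W(t)<\infty$, so the metric is incomplete.
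\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
For $t\geq\ep$ we have $w^{(a)}(t)\geq\ep\,\theta(b\ep)$ and $(w^{(a)})'(t)\geq W'(b\ep)$. Both bounds tend to infinity, because $b=\theta^{-1}(1+a)\to\infty$ as $a\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{proof}[Proof of Theorem \ref{A}]
The first assertion is contained in Proposition \ref{sym}. Under \eqref{cone}--\eqref{ell}, that proposition also gives $w(t)/t\geq1$, and $w(t)/t\to1$ as $t\to0$.

Fix $\tau>0$. By \eqref{theta}, there is a unique $b\geq0$ with $b\tau<T$ and $W_b(\tau)=w(\tau)$. The quotient $w/W_b$ tends to $1$ at both ends of $(0,\tau)$. If it is not identically $1$, then it has an interior maximum $\beta>1$ or an interior minimum $\beta\in(0,1)$. Accordingly, $\beta W_b$ touches $w$ from above or from below. But
\[
\lambda(-A_{\beta W_b})\in\Gamma\qquad\text{and}\qquad f(\lambda(-A_{\beta W_b}))=\tfrac12\beta^2,
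\]
which contradicts the subsolution property in the first case and the supersolution property in the second. Hence $w=W_b$ on $[0,\tau]$.

Since $\theta$ is injective, $b$ does not depend on $\tau$. So $w=W_b$ on $[0,\infty)$, and $w$ is smooth. Also $b\tau<T$ for every $\tau>0$. If $\mu>1$, then $T<\infty$, which forces $b=0$ and $w=x_n$. If $\mu\leq1$, then $w=w^{(a)}$ with $a=\theta(b)-1$. The statements on minimality and completeness follow from Theorem \ref{B} and the completeness of the hyperbolic metric.
\end{proof}

\appendix

\section{The role of the ray condition}\label{app}

The proof of symmetry in \cite{DN} uses the homogeneity of $f$ in three ways.
\begin{enumerate}
\item The barriers require $f(\frac12e)=\frac12$, whereas the stated normalisation is $f(e)=1$.
\item The proof of \cite[Lemma 2.9]{DN} uses $f(\lambda(-A_{\beta w}))=\beta^2f(\lambda(-A_w))>\frac12$ for $\beta>1$. This inequality is what \eqref{ray} retains.
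\item The comparison principle \cite[Proposition 2.4]{DN} is taken from \cite[Proposition 2.2]{GLN18}, where $f$ is homogeneous. The underlying result \cite[Theorem 3.2]{LNW18} also has a hypothesis on rays.
\end{enumerate}
Under \eqref{cone'}, \eqref{hom'} and \eqref{ell} alone, that comparison principle fails. Take
\[
\Gamma=\{\lambda:\lambda_1+\dots+\lambda_n>-3n\},\qquad f(\lambda)=\frac34+\frac{\lambda_1+\dots+\lambda_n}{4n}.
\]
The functions $1+\frac12|x|^2$ and $2+\frac14|x|^2$ both have Schouten tensor $I$, and $f(-e)=\frac12$. They are therefore distinct positive solutions in $B_2(0)$ which agree on $\partial B_2(0)$.

This is a counterexample to the comparison principle only. We do not know whether every continuous viscosity solution to \eqref{P} is a function of $x_n$ when \eqref{ray} is dropped.

\end{document}
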